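\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\so}[1]{\mathsf{SO}_{#1}}
\newcommand{\oo}[1]{\mathsf{O}_{#1}}

\begin{document}
\title[Plumbings of positive intermediate Ricci curvature]{Plumbings and exotic spheres of positive\\ $k^{\rm th}$-intermediate Ricci curvature with $k$ small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known surgery and plumbing theorems for $\Ric_k>0$ on $n$-manifolds require $k>n/2$. We give a cut-and-paste construction in which $k$ is independent of $n$. If a tube around a $d$-dimensional submanifold $Y\times\sph^p\subset\sph^n$, with any framing, is reglued by any family of rotations of $\sph^p$, then the result admits $\Ric_k>0$ for $k=1200(d+1)$, provided $k<n$. It follows that, for the plumbing of two disk bundles over spheres, $k$ is controlled by the smaller of the two dimensions instead of the larger one. For every prime $\ell\geq37$ we also obtain exotic spheres of order $\ell$ which bound no parallelizable manifold and admit $\Ric_k>0$ with $k=O(\sqrt n)$.
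\end{abstract}
\maketitle

Let $M$ be a Riemannian $n$-manifold and $1\leq k\leq n-1$. One writes $\Ric_k>0$, and speaks of \emph{positive $k^{th}$-intermediate Ricci curvature}, when
\[
\sum_{i=1}^k\sec(x,y_i)>0
\]
for all orthonormal tangent vectors $x,y_1,\dots,y_k$. The condition becomes weaker as $k$ grows, from $\sec>0$ at $k=1$ to $\Ric>0$ at $k=n-1$.

Examples with small $k$ have so far come from group actions. Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Mouill\'e \cite{DGM} found infinite families of homogeneous spaces with $k<n/2$, in which $k/n$ tends to $1/2$. Very recently, metrics of $\sec>0$ were built on all homotopy $7$-spheres \cite{HLY}, on some exotic $8$- and $10$-spheres \cite{GG1}, and on some exotic spheres in infinitely many dimensions $n\equiv3\bmod 4$ \cite{GG2}. The spheres in \cite{GG1,GG2} are quotients of Speran\c{c}a's bundles \cite{Sp}, so their gluing data are equivariant for an action of $\sph^3$. Arbitrary gluing data are allowed in the surgery and plumbing theorems of Reiser and Wraith \cite{RW1,RW2}, but these need $k>n/2$.

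The goal of this article is a construction which allows arbitrary gluing data and in which $k$ does not depend on $n$. Here are two of its consequences. We write $\Theta_n$ for the group of homotopy $n$-spheres.

\begin{theo}\label{A}
Let $\ell\geq37$ be a prime and $n=(\ell-1)^2(2\ell^2-2\ell-2)$. Then $\Theta_n$ has a subgroup of order $\ell$ all of whose elements admit metrics of $\Ric_k>0$ for $k=2400\,\ell^2<2400\sqrt n$. No nontrivial element of this subgroup bounds a parallelizable manifold.
\end{theo}

\begin{theo}\label{B}
Let $W$ be the plumbing of a linear $D^{p+1}$-bundle over $\sph^{q+1}$ and a linear $D^{q+1}$-bundle over $\sph^{p+1}$, where $p\geq1$. If $k=1200(p+1)$ is less than $n=p+q+1$, then $\partial W$ admits a metric of $\Ric_k>0$. So does every connected sum of such boundaries with the same $p$ and $q$.
\end{theo}

The previous bound for plumbings is $k\geq\max\{p,q\}+2$ \cite[Theorem~C]{RW2}. Theorem~\ref{B} replaces the maximum by a multiple of the minimum. It covers the subgroup of $\Theta_n$ generated by the image of Milnor's plumbing pairing \cite{Mi}.

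\section{Summary of Results}\label{S1}

We state the general construction in Subsection~\ref{S11} and deduce Theorem~\ref{B} from it. Subsection~\ref{S12} describes the exotic spheres it reaches, and Subsection~\ref{S13} says what it does not achieve.

\subsection{Regluing along low-dimensional submanifolds}\label{S11}
Let $Y$ be a closed manifold, not necessarily connected, and let $p\geq1$. Put $N=Y\times\sph^p$, $d=\dim N$ and $m=n-d$. Given an embedding $\iota\colon N\times D^m\to\sph^n$ and a smooth map $a\colon Y\times\sph^{m-1}\to\so{p+1}$, define
\[
\Sigma(\iota,a)=\bigl(\sph^n\setminus\iota(N\times\mathring D^m)\bigr)\cup(N\times D^m),
\]
where a boundary point $(y,v,\theta)\in Y\times\sph^p\times\sph^{m-1}$ is identified with $\iota(y,a(y,\theta)v,\theta)$.

\begin{theo}\label{C}
If $k=1200(d+1)<n$, then $\Sigma(\iota,a)$ admits a metric of $\Ric_k>0$.
\end{theo}

Two twists enter $\Sigma(\iota,a)$. The map $a$ rotates $\sph^p$, and the framing of the tube rotates an auxiliary sphere $\sph^{p'}$ of bounded dimension. A twist costs almost no curvature where the rotated sphere is much smaller than everything else. The difficulty is that the two twists ask for opposite orders of size. We exchange the sizes along a long neck. This creates negative curvature, but only in a number of directions bounded in terms of $d$, and the remaining directions outweigh it.

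\begin{proof}[Proof of Theorem~\ref{B}]
Let $a\colon\sph^q\to\so{p+1}$ and $b\colon\sph^p\to\so{q+1}$ be clutching maps for the two bundles. Then $\partial W$ is obtained by gluing $\sph^p\times D^{q+1}$ to $D^{p+1}\times\sph^q$ with the map $(v,\theta)\mapsto(a(\theta)v,\theta)$ followed by $(v,\theta)\mapsto(v,b(v)\theta)$. The second map extends over $\sph^p\times D^{q+1}$, so by itself it produces $\sph^n$. Hence $\partial W=\Sigma(\iota,a)$, with $Y$ a point and $d=p$. For connected sums, let $Y$ be a finite set and place the tubes in disjoint balls. Now apply Theorem~\ref{C}.
\end{proof}

\subsection{Exotic spheres}\label{S12}
Fix a prime $\ell\geq5$. We use the following facts about the $\ell$-primary part of the stable stems $\pi_*^s$; see \cite[Chapter~1]{Ra}.
\begin{enumerate}
\item[(i)] In positive degrees, the first nonzero group is $\mathbb Z_\ell$ in degree $2\ell-3$. Its generator $\alpha_1$ lies in the image of $J$, is detected by the Steenrod operation $P^1$, and desuspends to $\pi_{2\ell}(\sph^3)$.
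\item[(ii)] In degree $2\ell^2-2\ell-2$ the group is $\mathbb Z_\ell$, with generator $\beta_1$.
\item[(iii)] Stabilization $\pi_{2i+1+j}(\sph^{2i+1})\to\pi^s_j$ is onto at $\ell$ for $j\leq2(i+1)(\ell-1)-2$.
\end{enumerate}

\begin{theo}\label{D}
Let $x\in\pi_m(\sph^{2\ell+1})$ have order a power of $\ell$, and let $x^s$ be its stable class. Suppose that $n=m+2\ell^2-4\ell-3$ exceeds $k=2400\,\ell^2$. Then $\beta_1x^s\in\pi^s_n$ is represented by a framed homotopy sphere which admits a metric of $\Ric_k>0$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $j=(\ell-1)^2$. Lee and Ravenel \cite{LR} proved that $\beta_1^{\ell^2-\ell-1}\neq0$ for $\ell\geq7$, so $\beta_1^j\neq0$. By (iii), $\beta_1$ desuspends to $\sph^{2\ell+1}$. Composing $j-1$ suspensions of this class gives $x$ with $x^s=\beta_1^{j-1}$. For $\ell\geq37$ we have $n>2400\,\ell^2$ and $n>\ell^4$. Theorem~\ref{D}, applied to the multiples of $x$, represents each multiple of $\beta_1^j$ by a homotopy sphere of $\Ric_k>0$.

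Since $n$ is even, the image of $J$ in $\pi_n^s$ has order at most two. Moreover, $\Theta_n\to\pi_n^s/\operatorname{im}J$ is injective, and it vanishes on boundaries of parallelizable manifolds \cite{KM}. The claims follow.
\end{proof}

\subsection{Limits of the method}\label{S13}
DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'iguez-V\'azquez \cite{DDGR} ask whether, for a fixed $k$, infinitely many dimensions support a manifold of $\Ric_k>0$ that is not topologically a compact rank one symmetric space. We do not settle this question, since our examples are homeomorphic to spheres. Nor do we reach $\sec>0$, as \cite{HLY,GG1,GG2} do for their spheres. What is gained is freedom in the gluing data, and it is this freedom that gives Theorem~\ref{A}. We know of no earlier metric of $\Ric_k>0$ with $k\leq n/2$ on the exotic spheres of that theorem. The constants have not been optimized.

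\subsection*{Structure of the article}
Section~\ref{S2} contains two curvature estimates and a discussion of related work. Theorem~\ref{C} is proved in Section~\ref{S3}, and Theorem~\ref{D} in Section~\ref{S4}.

\section{Background \& Context}\label{S2}

In this section we estimate the curvature of warped products and of connection metrics. We write $g_{\sph^j}$ for the unit round metric, and $x_V$ for the component of a vector $x$ in a subspace $V$.

\subsection{Warped products}

\begin{lemma}\label{Lwarp}
Let $X$ be a Riemannian manifold of dimension $s$, and let $h,u$ be positive functions on $X$ with
\begin{equation}\label{crit}
-\frac{\Hess h}{h}\geq\frac u4,\qquad\frac{1-|\nabla h|^2}{h^2}\geq\frac u4,\qquad\sec_X\geq-47u.
\end{equation}
If $k\geq400s$, then all orthonormal vectors $x,y_1,\dots,y_k$ tangent to $X\times_h\sph^c$ satisfy $\sum_i\sec(x,y_i)\geq ku/8$.

Suppose in addition that, for a distribution $V\subset TX$ and a function $f>0$, we have $R_X(x,y,y,x)\geq-47u|x\wedge y|^2+f^{-2}|x_V\wedge y_V|^2$ for all $x,y$. Then
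\begin{equation}\label{bonus}
\sum_i\sec(x,y_i)\geq\frac{ku}8+f^{-2}\sum_i|x_V\wedge(y_i)_V|^2.
\end{equation}
\end{lemma}

\begin{proof}
The curvature operator of the warped product preserves $\Lambda^2TX$, $TX\otimes T\sph^c$ and $\Lambda^2T\sph^c$. On these summands it is the curvature operator of $X$, $-(\Hess h/h)\otimes\mathrm{Id}$, and $(1-|\nabla h|^2)/h^2$. The first component of $x\wedge y$ is the decomposable bivector $x_{TX}\wedge y_{TX}$. Hence, for orthonormal $x,y$,
\[
\sec(x,y)\geq u/4-48u\,|x_{TX}\wedge y_{TX}|^2,
\]
with the extra term $f^{-2}|x_V\wedge y_V|^2$ in the second case. Now
$\sum_i|x_{TX}\wedge(y_i)_{TX}|^2\leq\sum_i|(y_i)_{TX}|^2\leq s$, and $k/4-48s\geq k/8$.
\end{proof}

\subsection{Connection metrics}
Let $f>0$ be a function on a Riemannian manifold $Q$, and consider a linear $\sph^j$-bundle over $Q$ with a connection $\omega$ of curvature $\Omega$. The \emph{connection metric} makes the projection a Riemannian submersion, with horizontal spaces given by $\omega$ and round fibers of radius $f$. We identify each tangent space with a tangent space of the warped product $Q\times_f\sph^j$, preserving the horizontal part $H$ and the vertical part $V$. Let $\sec_\omega$ and $\sec_0$ denote the two sectional curvatures.

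\begin{lemma}\label{Lconn}
There is a constant $C$, depending only on the dimensions, such that for orthonormal $x,y$,
\[
\sec_\omega(x,y)\geq\sec_0(x,y)-f^{-2}|x_V\wedge y_V|^2-C\,\mathcal E,\qquad
\mathcal E=f^2|\Omega|^2+f|\nabla\Omega|+|\nabla f||\Omega|.
\]
\end{lemma}

\begin{proof}
We compare O'Neill's equations \cite[Theorem~9.28]{Be} for the two submersions. Let $X,X',X''$ be horizontal and $U,U'$ vertical. In both cases $T_UU'=-\langle U,U'\rangle\nabla\log f$. The tensor $A$ vanishes for the warped product. For the connection metric, $A_XX'$ is $-\frac12$ times the Killing field of the fiber determined by $\Omega(X,X')$, so $|A|\leq Cf|\Omega|$.

The equations for the two metrics therefore differ only by the following terms.
\begin{itemize}
\item Terms quadratic in $A$. These are $O(f^2|\Omega|^2)$.
\item Products of $A$ and $T$, and the horizontal part of $(\nabla_UT)_{U'}U''$, which is a multiple of $A_{\nabla\log f}U$. These are $O(|\nabla f||\Omega|)$.
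\item The terms $\langle(\nabla_{X''}A)_XX',U\rangle$. These are $O(f|\nabla\Omega|+|\nabla f||\Omega|)$.
\item The terms $\langle(\nabla_UA)_XX',U'\rangle$. Up to $O(|A|^2)$, these are a constant multiple of $\tau(X,X',U,U')=\langle\Omega(X,X')U,U'\rangle$.
\end{itemize}
The tensor $\tau$ is skew in $X,X'$ and in $U,U'$. Its total contribution to $\sec_\omega(x,y)$ is thus a constant multiple of $\tau(x_H,y_H,x_V,y_V)$. This is bounded by
\[
C|\Omega||x_V\wedge y_V|\leq f^{-2}|x_V\wedge y_V|^2+C^2f^2|\Omega|^2.\qedhere
\]
\end{proof}

\subsection{Related work}
Our warping functions are of the kind used by Nabonnand \cite{Na} and Wei \cite{We} for open manifolds of $\Ric>0$. Changing the relative sizes of two factors along a long neck, in order to change a twist, is an idea used by Bru\`e, Naber and Semola \cite{BNS} for $\Ric\geq0$. Boundaries of plumbings were given metrics of $\Ric>0$ by Wraith \cite{Wr}. On the topological side, Proposition~\ref{Pbeta} is modeled on the case $\ell=3$, where $\beta_1$ is carried by $\mathsf{Sp}_2$ and by a plumbing; see \cite{Fr,Sm}. Its proof uses the relation $(P^1)^\ell=0$ in the manner of Toda's description of $\beta_1$ as an $\ell$-fold bracket of $\alpha_1$. Pulling back a bundle along maps of spheres to obtain further exotic spheres is the method of \cite{Sp}.

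\section{Construction of the Metrics}\label{S3}

This section is devoted to the proof of Theorem~\ref{C}. Subsection~\ref{S31} introduces model metrics. In Subsections~\ref{S32} and~\ref{S33} we put the tube in a convenient position and define a metric depending on three parameters. These are chosen in Subsection~\ref{S34}, and the manifold is closed up in Subsection~\ref{S35}. Throughout, we set
\[
e=\dim Y,\qquad p'=d+1,\qquad D=2e+p+p'+2,\qquad c=n-D-1.
\]
Then $D+1=3d-p+4\leq3(d+1)$, so $k\geq400(D+1)$.

\subsection{Model metrics}\label{S31}
For $r\geq0$ let
\[
u=(1+r^2)^{-1},\qquad h=ru^{1/4},\qquad\varphi=u^{1/2}.
\]
The metric $dr^2+h^2g_{\sph^c}$ is smooth on $\R^{c+1}$. We have $h'=(1+r^2/2)u^{5/4}$ and $\varphi'/\varphi=-ru$. Using $h'^2\leq u^{1/2}$ and $1-u^{1/2}\geq r^2u/2$, we get
\begin{equation}\label{hfacts}
-\frac{h''}h=\frac{6+r^2}4u^2\geq\frac u4,\qquad\frac{1-h'^2}{h^2}\geq\frac u2,\qquad-\frac{h'\varphi'}{h\varphi}\geq\frac u2,\qquad\frac{\varphi''}\varphi\leq2u.
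\end{equation}

Given $R\geq8$, choose a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,R/4]$, $\eta=0$ on $[R,\infty)$ and $r|\eta'|\leq1$. Put
\[
\sigma(r)=5\int_r^\infty\eta(s)\,s\,u(s)\,ds,\qquad\varepsilon=\exp(-\sigma(0)).
\]
Then
\begin{equation}\label{sfacts}
\sigma=0\ \text{ for } r\geq R,\qquad\varepsilon\exp(\sigma)=u^{5/2}\ \text{ for } r\leq R/4,\qquad\varepsilon\leq(4/R)^5.
\end{equation}
For $\delta>0$ and $t\in[0,1]$, the \emph{model metric} on $\R^{c+1}\times\R^{2e+2}\times\sph^p\times\sph^{p'}$ is
\begin{equation}\label{model}
dr^2+h^2g_{\sph^c}+\varphi^2\bigl(g_{\R^{2e+2}}+\delta^2g_{\sph^p}+\varepsilon^2\exp(2t\sigma)\,g_{\sph^{p'}}\bigr).
\end{equation}

\begin{lemma}\label{Lmodel}
The model metric satisfies \eqref{bonus}, where $V$ is the tangent space of either $\sph^p$ or $\sph^{p'}$, and $f$ is the corresponding warping function.
\end{lemma}

\begin{proof}
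By continuity we may assume $r>0$. The metric is then $X\times_h\sph^c$, where $X$ is a multiply warped product of dimension $D+1$. Each warping function $f_i$ of $X$ satisfies $f_i'/f_i=-(1+\lambda)ru$ with $\lambda=0$ or $\lambda=5t\eta$. So the first two conditions in \eqref{crit} follow from \eqref{hfacts}.

The curvature operator of $X$ is diagonal with respect to the factors. Its eigenvalues are $-f_i''/f_i$, $-f_i'f_j'/(f_if_j)$ and $(\kappa_i-f_i'^2)/f_i^2$, where $\kappa_i$ is $1$ for the spheres and $0$ for the flat factor. We have $(f_i'/f_i)^2\leq36u$. Since $(ru)'\geq-u$, we also have
\[
f_i''/f_i=-(1+\lambda)(ru)'-\lambda'ru+(f_i'/f_i)^2\leq6u+5u+36u=47u.
\]
Now Lemma~\ref{Lwarp} applies.
\end{proof}

\subsection{Position of the tube}\label{S32}
Regard $\sph^n$ as the union of $D^{c+1}\times\sph^D$ and $\sph^c\times D^{D+1}$, where $D^{c+1}$ is a large ball in $\R^{c+1}$. The group $G=\so{p+1}\times\so{p'+1}$ acts on $\sph^D\subset\R^{2e+1}\oplus\R^{p+1}\oplus\R^{p'+1}$. The union of its principal orbits is $B\times\sph^p\times\sph^{p'}$, where
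\[
B=\{(z_0,s_1,s_2)\in\sph^{2e+2}\subset\R^{2e+1}\times\R^2:s_1,s_2>0\}
\]
is diffeomorphic to $\R^{2e+2}$.

Since $N$ has trivial normal bundle in $\sph^n$, the manifold $Y$ is stably parallelizable. It therefore embeds in $B$ with a tubular neighborhood $Y\times D^{e+2}$. Fix a point $o\in\sph^{p'}$, with stabilizer $\oo{p'}\subset\oo{p'+1}$. Let $D^m$ be a small closed ball in $D^{e+2}\times\sph^{p'}\times\R^{c+1}$, centered at $(0,o,0)$. For a smooth map $b\colon N\to\oo{p'}$, define an embedding $\iota_b\colon N\times D^m\to B\times\sph^p\times\sph^{p'}\times\R^{c+1}$ by
\begin{equation}\label{iota}
\iota_b\bigl(y,v,(w,v',\zeta)\bigr)=\bigl((y,w),\,v,\,b(y,v)v',\,\zeta\bigr).
\end{equation}

As $n\geq2d+2$, any two embeddings of $N$ in $\sph^n$ are isotopic. Two framings of the normal bundle differ by a map $N\to\oo{m}$. Such a map can be deformed into $\oo{p'}$, because $p'>d$. So $\iota$ is isotopic to some $\iota_b$, and we may assume $\iota=\iota_b$.

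\subsection{Definition of the metric}\label{S33}
We first fix some data that do not depend on any parameter. Choose functions $\psi,\chi\colon B\to[0,1]$ with compact support in the interior of $Y\times D^{e+2}$. We require that $\chi=1$ near the support of $\psi$, and that $\psi=1$ on an open set $O$ containing the projection of the tube to $B$. Choose also a function $\chi_0$ with $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$.

Let $P$ be the linear $\sph^p$-bundle over $O\times\sph^{p'}\times\R^{c+1}$ obtained from the trivial one by regluing along $Y\times\partial D^m$ with $a$. Choose a connection $\omega_a$ on $P$ which is the product connection outside a compact subset of $O\times\sph^{p'}\times\{r<1\}$.

The parameters are $\delta>0$, $R\geq8$ and $L>0$. Let $g_L$ be the Cheeger deformation \cite{Ch} of the round sphere $\sph^D$ of radius $L$ with respect to $G$. We scale the two factors of $G$ so that, on the principal orbits,
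\[
g_L=L^2g_B+f_1^2g_{\sph^p}+f_2^2g_{\sph^{p'}},\qquad
f_1=\frac{\delta Ls_1}{\sqrt{\delta^2+L^2s_1^2}},\qquad f_2=\frac{\varepsilon Ls_2}{\sqrt{\varepsilon^2+L^2s_2^2}}.
\]
The metric $g_L$ has $\sec>0$. Undoing the deformation joins it to the round metric through metrics of $\sec>0$.

On $\R^{c+1}\times\sph^D$ we start from
\begin{equation}\label{outer}
dr^2+h^2g_{\sph^c}+\varphi^2g_L,
\end{equation}
which has $\Ric_k>0$ by \eqref{hfacts} and Lemma~\ref{Lwarp}. We modify it in three steps.
\begin{enumerate}
\item Replace $f_2$ by $f_2\exp(\psi\sigma)$.
\item View $\sph^{p'}$ as the fiber of a trivial bundle over $B\times\sph^p\times\R^{c+1}$. Keeping the fiber radius, pass to the connection metric of
\[
\omega_b=-\chi\cdot\chi_0(r/R)\cdot db\,b^{-1}.
\]
\item Over $O\times\{r<2\}$ we have $\omega_b=-db\,b^{-1}$. So, in the fiber coordinate $v'$ of \eqref{iota}, the metric there is again a multiply warped product. In these coordinates, view $\sph^p$ as the fiber of a trivial bundle. Keeping the fiber radius $f_1\varphi$, replace this bundle by $P$ with the connection metric of $\omega_a$.
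\end{enumerate}
Call the resulting metric $g$. By \eqref{iota}, the third step performs exactly the regluing that defines $\Sigma(\iota,a)$. Let $K\subset B$ be the support of $\chi$. Then $g$ agrees with \eqref{outer} except over $K\times\{r\leq2R\}$.

\subsection{Choice of the parameters}\label{S34}

\begin{proposition}\label{Pparam}
If $\delta$ is small, $R$ is large depending on $\delta$, and $L$ is large depending on both, then $g$ has $\Ric_k>0$.
\end{proposition}

\begin{proof}
For $z\in K$, define a \emph{frozen metric} $g_z$ as follows. Take the model metric \eqref{model} with $t=\psi(z)$. Then perform steps (2) and (3) with the restrictions of $\omega_b$ and $(P,\omega_a)$ to the slice over $z$, extended trivially along $\R^{2e+2}$. Step (3) is omitted if $z\notin O$.

Fix $\delta$ and $R$. Let $L\to\infty$, let $z_L\to z$ in $K$, and rescale coordinates on $B$ around $z_L$ by the factor $L$. Then $f_1\to\delta$ and $f_2\to\varepsilon$. The components of the connections along $B$ tend to zero, and so do all derivatives along $B$. Thus $g$ converges to $g_z$, smoothly on compact sets. The condition $\Ric_k>0$ is open, and the part of the manifold over $K\times\{r\leq2R\}$ is compact. It is therefore enough to choose $\delta$ and $R$ so that every $g_z$ has $\Ric_k>0$ on $\{r\leq2R\}$.

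The curvatures of the two restricted connections have disjoint supports. Away from these supports, $g_z$ is locally isometric to the model metric. On either support, Lemmas~\ref{Lconn} and~\ref{Lmodel} give
\[
\sum_i\sec(x,y_i)\geq k\,(u/8-C\mathcal E).
\]
It remains to arrange $C\mathcal E<u/8$ in both cases.

\emph{The connection $\omega_a$.} Here $t=1$ and $r\leq1$. By \eqref{sfacts}, the base of the $\sph^p$-bundle carries the metric
\[
dr^2+h^2g_{\sph^c}+\varphi^2\bigl(g_{\R^{2e+2}}+u^5g_{\sph^{p'}}\bigr),
\]
which depends on neither $\delta$ nor $R$. By compactness, $|\Omega|$ and $|\nabla\Omega|$ are bounded independently of $z$, $\delta$ and $R$. The fiber radius is $\delta\varphi$, so $\mathcal E=O(\delta)$, while $u\geq1/2$. We fix $\delta$ so small that $C\mathcal E<u/8$.

\emph{The connection $\omega_b$.} On the support of its curvature, either $\chi(z)<1$, and then $t=0$, or $R\leq r\leq2R$, and then $\sigma=0$. In both cases the fiber radius is $f=\varepsilon\varphi$. The base of the $\sph^{p'}$-bundle carries the metric
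\[
dr^2+h^2g_{\sph^c}+\varphi^2\bigl(g_{\R^{2e+2}}+\delta^2g_{\sph^p}\bigr).
\]
The connection form is $\chi_0(r/R)$ times a $1$-form on $\sph^p$ from a fixed compact family. Note that $|\varphi'/\varphi|\leq1$, and that $h'/h\leq1$ wherever $\chi_0(r/R)$ varies. Hence
\[
|\Omega|\leq C'\varphi^{-2},\qquad|\nabla\Omega|\leq C'\varphi^{-3},
\]
with $C'$ depending on $\delta$ but not on $z$ or $R$. Since $|\nabla f|\leq f$ and $\varepsilon\leq1$, this gives $\mathcal E\leq C''\varepsilon/u$, with $C''$ independent of $z$ and $R$. On $\{r\leq2R\}$ we have $u^{-1}\leq5R^2$. By \eqref{sfacts},
\[
\mathcal E/u\leq25\,C''R^4(4/R)^5,
\]
and the right side tends to zero as $R\to\infty$.
\end{proof}

\subsection{Closing up, and the proof of Theorem~\ref{C}}\label{S35}
Fix the parameters as in Proposition~\ref{Pparam}. For $r\geq2R$ the metric is \eqref{outer}. We have to close it up by attaching $\sph^c\times D^{D+1}$.

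First we make the cross-section round. Let $g^s$, $s\in[0,1]$, be a smooth path from $g_L$ to the round metric of radius $L$. We take it constant near both ends and with $\sec\geq\kappa>0$. For a small $\mu>0$ put $s(r)=\mu\log(r/3R)$, and replace $g_L$ by $g^{s(r)}$ as $s(r)$ runs through $[0,1]$. Let $X$ be the metric $dr^2+\varphi^2g^{s(r)}$. The shape operator of its $r$-slices is $S=(\varphi'/\varphi)\mathrm{Id}+S_1$, where
\[
|S_1|\leq C\mu/r,\qquad|\partial_rS_1|\leq C\mu/r^2,\qquad|\nabla S_1|\leq C\mu/(r\varphi).
\]
Here the last derivative is taken along the slice, and $C$ depends only on the path.

Split a decomposable bivector of $X$ as $\xi_T+\xi_r$, where $\xi_T$ is tangent to the slice and is again decomposable. Note that $r^{-2}\leq2u$. For small $\mu$, the Gauss, Riccati and Codazzi equations bound the curvature of $\xi_T+\xi_r$ from below by
\[
(\kappa\varphi^{-2}-2u)|\xi_T|^2-3u|\xi_r|^2-\frac{C\mu}{r\varphi}|\xi_T||\xi_r|\ \geq\ -4u\,\bigl(|\xi_T|^2+|\xi_r|^2\bigr).
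\]
On the slices, $-\Hess h/h=-(h'/h)S$. As $h'/h\leq1/r$, this is at least $u/2-C\mu/r^2\geq u/4$. So \eqref{crit} holds, and $\Ric_k>0$ persists.

For large $r$ the metric is now $dr^2+h^2g_{\sph^c}+f^2g_{\sph^D}$, with $f=L\varphi$ and $-1<f'<0$. On a short interval, decrease $f''$ until it is negative, changing $f$ and $f'$ only slightly. This increases $-f'/f$, and it keeps $f''/f\leq4u$ and $|f'|<1$. So \eqref{crit} still holds.

From there on, extend $h$ and $f$ with negative second derivatives, $h$ increasing and $f$ decreasing. We do so up to a radius at which $h'=0$, $f=0$ and $f'=-1$, and near which $h$ is a cosine and $f$ a sine function. This last piece is a smooth metric on $\sph^c\times D^{D+1}$. It has $\sec>0$, since
\[
-\frac{h''}h,\qquad-\frac{f''}f,\qquad-\frac{h'f'}{hf},\qquad\frac{1-h'^2}{h^2},\qquad\frac{1-f'^2}{f^2}
\]
are all positive. The closed manifold obtained is $\Sigma(\iota,a)$, and Theorem~\ref{C} is proved. \qed

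\section{Topology of the Reglued Spheres}\label{S4}

In Subsection~\ref{S41} we relate the manifolds $\Sigma(\iota,a)$ to framed bundles over spheres. In Subsection~\ref{S42} we represent $\beta_1$ by such a bundle and prove Theorem~\ref{D}. All framings are stable, and standard spheres carry their bounding framing.

\subsection{Framed bundles over spheres}\label{S41}

\begin{lemma}\label{Lsum}
Let $E=Y\times E'$, where $E'\to\sph^m$ is a linear $\sph^p$-bundle, and suppose $m\geq d+3$. For every framing of $E$ there are $\iota$ and $a$ such that $\Sigma(\iota,a)$ is a homotopy sphere which, with a suitable framing, is framed cobordant to $E$.
\end{lemma}

\begin{proof}
Let $a\colon\sph^{m-1}\to\so{p+1}$ be a based clutching map of $E'$. The part of $E$ over a hemisphere is a framed copy of $N\times D^m$. Since $m\geq d+2$, every framing of $N\times D^m$ is induced by an embedding into $\sph^n$. Choose $\iota$ to induce the framing opposite to that of $E$. Attaching $N\times D^m\times[0,1]$ along the two tubes then gives a framed cobordism from $\sph^n\sqcup E$ to $\Sigma(\iota,a)$.

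The gluing diffeomorphism of $N\times\sph^{m-1}$ covers the identity of $\sph^{m-1}$, and it is the identity on one fiber. As $m-1>d$, it acts trivially on homology. By the Mayer--Vietoris sequence, $\Sigma(\iota,a)$ has the homology of $\sph^n$. It is simply connected by van Kampen's theorem, because $m\geq3$.
\end{proof}

\begin{lemma}\label{Lpull}
Let $E\to\sph^j$ be a smooth bundle with closed fibers and framed total space, and let $x\colon\sph^m\to\sph^j$ be a smooth based map. Then $x^*E$ has a framing with $[x^*E]=\pm[E]\,x^s$ in $\pi_*^s$.
\end{lemma}

\begin{proof}
The framing of $E$ determines a framing of its vertical tangent bundle, which we pull back to $x^*E$. If the fibers have dimension $d$, the fiberwise Pontryagin--Thom construction gives a stable map $\Sigma^d\sph^j_+\to\sph^0$, natural under pull-back. The class $[E]$ is its restriction to the first summand of the stable splitting $\sph^j_+\simeq\sph^j\vee\sph^0$. This splitting is natural for based maps.
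\end{proof}

\subsection{A bundle representing $\beta_1$, and the proof of Theorem~\ref{D}}\label{S42}
Let $\ell\geq5$ be a prime. Unless stated otherwise, cohomology has coefficients in $\mathbb Z_\ell$.

\begin{lemma}\label{LZ}
There is a closed framed manifold $Z$ of dimension $2\ell+2$ with complex line bundles $L_1,L_2$ whose first Chern classes $z_1,z_2$ satisfy $\langle z_1z_2^\ell,[Z]\rangle\not\equiv0\bmod\ell$.
\end{lemma}

\begin{proof}
Consider the Atiyah--Hirzebruch spectral sequence for the $\ell$-local stable homotopy of $\CP^\infty\wedge\CP^\infty$, whose bottom cell has dimension $4$. By fact (i), there is only one possible differential on integral homology in degree $2\ell+2$. It is dual to $P^1(z_1z_2)=z_1^\ell z_2+z_1z_2^\ell$. Take an integral homology class on which $z_1z_2^\ell$ has the value $1$ and $z_1^\ell z_2$ has the value $-1$. It survives, so a multiple of it prime to $\ell$ is stably spherical. Such a class is represented by a framed manifold with a map to $\CP^\infty\times\CP^\infty$.
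\end{proof}

Let $Y=Z^{\ell-3}$, and let $E_1\to\sph^{2\ell+1}$ be the principal $\sph^3$-bundle with clutching map $\alpha_1\in\pi_{2\ell}(\sph^3)$. Put $E=Y\times E_1$. The fiber $N=Y\times\sph^3$ of $E\to\sph^{2\ell+1}$ has dimension $d=2\ell^2-4\ell-3$, and $E$ has dimension $n_0=2\ell^2-2\ell-2$.

\begin{proposition}\label{Pbeta}
For some framing of $E$, the $\ell$-primary component of $[E]$ is a nonzero multiple of $\beta_1$.
\end{proposition}

\begin{proof}
The manifold $E_1$ is parallelizable, being a principal bundle over a sphere with group of positive dimension. Fix a framing $F$ of $E$, and let $\Phi\colon\sph^{n_0}\to E_+$ be the corresponding stable fundamental class. A class $b\in K^{-1}(E)=[E,\mathsf U]$ changes $F$ into a framing $F_b$ with $[E,F_b]=J(b)\circ\Phi$. Here $J(b)\colon E_+\to\sph^0$ is a unit in stable cohomotopy, and $J(b+b')=J(b)J(b')$. Writing $f_i=J(b_i)-1$, we obtain
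\[
y:=[E,F_{b_1+b_2}]-[E,F_{b_1}]-[E,F_{b_2}]+[E,F]=(f_1f_2)\circ\Phi.
\]
By fact (ii), it suffices to find $b_1,b_2$ for which $y$ is nonzero at $\ell$.

The integral cohomology of $E_1$ is that of $\sph^3\times\sph^{2\ell+1}$. Its generator $e_3$ of degree $3$ satisfies $P^1e_3\neq0$ and $(P^1)^2e_3=0$. Since there is no torsion, there is a class $\kappa\in K^{-1}(E_1)$ with leading term $e_3$. Let a superscript $(j)$ denote pull-back from the $j$-th factor of $Y$. For $i=1,2$ put
\[
b_i=\kappa\prod_{j=1}^{\ell-3}\bigl(L_i^{(j)}-1\bigr),\qquad\xi_i=\prod_{j=1}^{\ell-3}z_i^{(j)},\qquad w_i=\xi_ie_3\in H^{2\ell-3}(E).
\]
Then $b_i$ is trivial on the $(2\ell-4)$-skeleton and has leading term $w_i$. By fact (i), $f_i$ restricts on the cells of dimension $2\ell-3$ to a unit multiple of $w_i\alpha_1$. So, in the mapping cone $C(f_i)$, the operation $P^1$ sends the bottom class to a unit multiple of the suspension of $w_i$.

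We now compute a characteristic number. Since $e_3^2=0$, the Cartan formula gives
\[
w_1\,(P^1)^{\ell-2}w_2=(\ell-2)\;\xi_1\,(P^1)^{\ell-3}\xi_2\cdot e_3\,P^1e_3.
\]
In $\xi_1(P^1)^{\ell-3}\xi_2$, a term that applies $P^1$ twice to the same factor $Z$ vanishes for dimension reasons. The remaining terms add up to $(\ell-3)!\prod_jz_1^{(j)}(z_2^{(j)})^\ell$. By Lemma~\ref{LZ},
\begin{equation}\label{number}
\langle w_1(P^1)^{\ell-2}w_2,[E]\rangle\neq0.
\end{equation}

Let $f_1^*\colon\sph^{n_0}\to E_+$ be the Spanier--Whitehead dual of $f_1$, so that $y=\pm f_2\circ f_1^*$. The cone $C(f_1^*)$ is dual to $C(f_1)$, up to suspension. Hence, in $C(f_1^*)$, the operation $P^1$ sends a class $w\in H^{n_0-2\ell+3}(E)$ to a unit multiple of $\langle w_1w,[E]\rangle$ times the top class.

Suppose that $y$ vanishes at $\ell$. Then we can form an $\ell$-local spectrum
\[
X=C(f_2)\cup e^{n_0+2}\qquad\text{with}\qquad X/\sph^0=\Sigma C(f_1^*).
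\]
Apply $P^1$ repeatedly to the bottom class of $X$, working up to units. The first application gives the suspension of $w_2$. The next $\ell-2$ give the suspension of $(P^1)^{\ell-2}w_2$, and this class of $E$ has degree $n_0-2\ell+3$. By \eqref{number}, one more application gives the top class. Thus $(P^1)^\ell\neq0$ on $X$, which contradicts the Adem relation $(P^1)^\ell=\ell!\,P^\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Frame $E$ as in Proposition~\ref{Pbeta}. The order of $x$ is a power of $\ell$. So, by Lemma~\ref{Lpull}, a suitable multiple $x'$ of $x$ satisfies $[x'^*E]=\beta_1x^s$. The manifold $x'^*E$ is the product of $Y$ with a linear $\sph^3$-bundle over $\sph^m$, and its dimension is $m+d=n$.

From $n>2400\,\ell^2$ we get $m\geq d+3$ and $1200(d+1)\leq k<n$. By Lemma~\ref{Lsum}, the class $\beta_1x^s$ is represented by a framed homotopy sphere $\Sigma(\iota,a)$. By Theorem~\ref{C}, this sphere admits a metric of $\Ric_k>0$.
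\end{proof}

\end{document}
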